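\documentclass[UKenglish,a4paper,cleveref]{lipics-v2021}
\usepackage{booktabs,mathtools}

\title{Computing the Pebbling Number of Series-Parallel Digraphs With and Without Recomputation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Computing the Pebbling Number of Series-Parallel Digraphs}
\authorrunning{Claude}
\Copyright{Claude}
\hideLIPIcs
\nolinenumbers

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\peb}{\mathrm{peb}}
\newcommand*{\reg}{\mathrm{reg}}
\newcommand*{\pred}{\mathrm{pred}}
\newcommand*{\cross}{\mathrm{cr}}
\newcommand*{\clear}{\mathrm{cl}}
\newcommand*{\lca}{\mathrm{lca}}
\newcommand*{\load}{\mathrm{load}}
\newcommand*{\capa}{\mathrm{cap}}
\newcommand*{\out}{\mathrm{out}}

\begin{document}
\maketitle

\begin{abstract}
We study how many registers are needed to evaluate a computation given as a directed acyclic graph.
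If values may be recomputed, this is the black pebbling number, which is PSPACE-complete to decide.
If they may not, it is the NP-complete register sufficiency problem, also known as the vertex
separation number of the digraph.
Both are easy on expression trees.

We solve both problems on two-terminal series-parallel digraphs of arbitrary degree.
For the pebbling number we prove a min--max formula and derive an algorithm that takes
\(O(n \log^2 n)\) time.
For register sufficiency we find an optimal evaluation order in \(O(n)\) time.
This answers a question of Bodlaender, Jaffke, and Telle; the best previous algorithm for these
graphs takes time exponential in the out-degree.

We also show that the second result does not extend to the next natural class: with unit-size values
and a single sink, register sufficiency is already NP-complete at treewidth two.
\end{abstract}

\section{Introduction}
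The \emph{pebble game} is a standard model for the memory needed by a
computation~\cite{cook,paterson,sethi}.
Picture a student working through a long calculation on a small slate.
A result can be written down only while the results it depends on are on the slate, and anything may
be wiped to make room.
The dependencies form a directed acyclic graph (DAG), and we ask how small the slate can be.
If the student is willing to derive a wiped result again, the answer is the \emph{(black) pebbling
number} of the DAG.
If every result is derived only once, we get \emph{one-shot pebbling,} or \emph{register
sufficiency.}

Both versions were first studied in connection with compilers, and both have returned in the
scheduling of neural networks~\cite{fomin,jin,kumar}.
On expression trees they coincide, and the labelling algorithm of Sethi and Ullman from
1970~\cite{su} solves them in linear time.
Once a value can be used more than once, they become hard.
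Register sufficiency is NP-complete~\cite{sethi} and has no constant-factor approximation under the
small set expansion hypothesis~\cite{austrin}.
Deciding the pebbling number is PSPACE-complete~\cite{glt}, even up to any additive
constant~\cite{chan}.

Two-terminal \emph{series-parallel digraphs} are the natural next class after trees: they describe
computations built by running parts in sequence and by forking and joining.
They are well understood when memory is charged per arc.
Kayaaslan et al.~\cite{kayaaslan} minimise peak memory in that model in polynomial time, building on
work of Liu on trees~\cite{liu}.
Bodlaender, Jaffke, and Telle~\cite{bjt} compute the cutwidth and the modified cutwidth of
series-parallel digraphs in quadratic time.
In the pebble game, however, a value occupies one register however many of its uses are pending, and
this couples the branches of a fork.
The corresponding width measure is the \emph{vertex separation number,} which equals the register
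requirement.
Bodlaender et al.\ leave open whether it can be computed in polynomial time on series-parallel
digraphs.

The closest result is due to Jin et al.~\cite{jin}.
They solve one-shot pebbling on series-parallel digraphs with \(n\) vertices and out-degree \(d\) in
\(2^{O(d \log d)} \cdot n^{O(1)}\) time.
Their algorithm allows values of different sizes, and they show that this weighted problem is
strongly NP-hard when \(d\) is unbounded.
Neither result settles the classical problem with unit sizes.
Optimal code for related classes of expression DAGs was studied earlier by Prabhala and
Sethi~\cite{prabhala} and by G\"uttler~\cite{guettler} (we could not consult the full text of the
latter).
We show that register sufficiency on series-parallel digraphs can be solved in linear time.

Less is known when recomputation is allowed, and it can change the answer completely.
For \(k \geq 2\), the directed path \(v_1, \dots, v_{2k}\) with the extra arcs
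\(v_i v_{2k + 1 - i}\) for \(i < k\) is series-parallel.
It needs \(k\) registers without recomputation and only two with it.
Kumar et al.~\cite{kumar} construct schedules with recomputation for graphs of small treewidth, but
these are not optimal in general.
Fomin, Koryabkin, and Sheludko~\cite{fomin} study weighted values with a cap on the number of
evaluations of each vertex, and prove strong NP-hardness at treewidth two.
We are not aware of an earlier polynomial-time algorithm for the pebbling number of series-parallel
digraphs.
We give one that takes near-linear time.
\Cref{tab:results} places our results next to the classical ones.

\begin{table}[h]
\centering
\caption{Complexity of pebbling a DAG with one sink and values of unit size.}
\label{tab:results}
\begin{tabular}{l c c}
\toprule
 & with recomputation & without recomputation\\
\midrule
expression trees & \(O(n)\)~\cite{su} & \(O(n)\)~\cite{su}\\
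series-parallel & \(O(n \log^2 n)\) (\cref{thm:peb}) & \(O(n)\) (\cref{thm:reg})\\
treewidth two & open & NP-complete (\cref{thm:hard})\\
general & PSPACE-complete~\cite{glt} & NP-complete~\cite{sethi}\\
\bottomrule
\end{tabular}
\end{table}

Both algorithms rest on the same reduction, given in \cref{sec:general}.
Instead of following the binary series-parallel decomposition, we remove the sink and view what
remains as a tree whose edges are smaller series-parallel digraphs.
Pebbling then amounts to gathering tokens at the root of this tree.
In \cref{sec:recomp} we solve the gathering problem with recomputation and show that three integers
describe everything we need to know about a subgraph.
We solve it without recomputation in \cref{sec:oneshotalg}.
Finally, in \cref{sec:hard} we show that register sufficiency is NP-complete if we only require the
underlying undirected graph to have treewidth two.

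\section{Preliminaries}
We write \([n] = \{1, \dots, n\}\).
All digraphs are acyclic and have no parallel arcs.
We write \(\pred(v)\) for the set of in-neighbours, or \emph{predecessors,} of \(v\), and \(G[U]\)
for the subgraph induced by \(U\).
Out-neighbours are called \emph{successors.}

Let \(G\) have a unique sink \(t\).
The pebble game starts with no pebbles and ends when \(t\) is pebbled.
A pebble may be removed at any time.
If all predecessors of \(v\) are pebbled, we may place a new pebble on \(v\) or slide one from a
predecessor to \(v\).
The least number of pebbles that suffices is \(\peb(G)\); if no vertex may be pebbled twice, it is
\(\reg(G)\).
Given a prefix of a topological order, call a vertex of the prefix \emph{live} if it has a successor
outside the prefix.
The \emph{vertex separation number} is the minimum, over topological orders, of the largest number
of live vertices in a prefix.

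It is convenient to run the game backwards.
A \emph{configuration} is a set \(C\) of vertices, which are said to carry \emph{tokens.}
\emph{Opening} a vertex \(v \in C\) changes \(C\) into \((C \setminus \{v\}) \cup \pred(v)\).
A \emph{play} is a finite sequence \(C_0, C_1, \dots\) in which step \(i\), leading to \(C_i\),
either opens one vertex or does nothing.
Its \emph{cost} is \(\max_i \lvert C_i\rvert\).
It is \emph{one-shot} if no vertex is opened twice.
We use two simple facts about plays throughout.

\begin{observation}\label{obs:trace}
Suppose that \(b\) carries a token at some time, and that at a later time no vertex of some directed
path from \(a\) to \(b\) does.
Then \(a\) carries a token and is opened in between.
\end{observation}
Indeed, \(b\) must be opened, which puts a token on the previous vertex of the path, and so on.

For the second fact, take a play \((C_i)\), a vertex set \(U\), a time \(j\), and a set
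\(D_j \subseteq C_j \cap U\).
For \(i > j\), let \(D_i = (D_{i - 1} \setminus \{v\}) \cup (\pred(v) \cap U)\) if step \(i\) opens
a vertex \(v \in D_{i - 1}\), and let \(D_i = D_{i - 1}\) otherwise.
We call \((D_i)\) the \emph{projection onto \(U\) from \(D_j\).}
Induction on \(i\) gives the following.

\begin{observation}\label{obs:proj}
The projection is a play in \(G[U]\), and \(D_i \subseteq C_i \cap U\) for all \(i \geq j\).
It opens only vertices that the original play opens at the same step.
\end{observation}

The next lemma is folklore.
\begin{lemma}\label{lem:backward}
The least cost of a play from \(\{t\}\) to \(\emptyset\) is \(\peb(G)\), and the least cost of such
a one-shot play is \(\reg(G)\).
If \(G\) has an arc, then \(\reg(G)\) is its vertex separation number.
\end{lemma}
\begin{proof}
Read a play backwards.
If step \(i\) opens \(v\), we get from \(C_i\) to \(C_{i - 1}\) by sliding a pebble of
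\(C_i \setminus C_{i - 1}\) to \(v\) and removing the other such pebbles, or by placing a new pebble
if there is none.
Conversely, given a pebbling strategy, put a token on \(t\) at the end and go back in time.
Open \(v\) whenever the strategy pebbles \(v\) and \(v\) carries a token.
Then tokens always lie on pebbled vertices.
Both translations preserve being one-shot.

By \cref{obs:trace}, a play from \(\{t\}\) to \(\emptyset\) opens every vertex.
A one-shot play opens each vertex after all its successors, since otherwise the vertex would receive
a token again.
So these plays are exactly the reversed topological orders, and after each opening the tokens are on
the live vertices of the unopened prefix.
\end{proof}
If sliding is forbidden, undoing step \(i\) takes \(\lvert C_i\rvert + 1\) pebbles, so both numbers
grow by exactly one for a graph with an arc; see also~\cite{veb}.
Our results therefore hold under either convention.

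A \emph{series-parallel digraph (SPD)} has one source and one sink and is defined recursively.
A single arc is an SPD.
The \emph{series composition} \(F \cdot G\) of two SPDs identifies the sink of \(F\) with the source
of \(G\).
Their \emph{parallel composition} identifies the two sources and the two sinks.
An SPD with \(n\) vertices has \(O(n)\) arcs, and a binary decomposition tree can be found in
\(O(n)\) time~\cite{vtl}.

Let \(G\) be an SPD with source \(s\) and sink \(t\).
Its \emph{clearing cost} \(\clear(G)\) is the least cost of a play from \(\{t\}\) to \(\emptyset\)
in \(G - s\).
Its \emph{crossing cost} \(\cross(G)\) is the least cost of a play from \(\{t\}\) to \(\{s\}\) in
\(G\) that never opens \(s\).
The two games differ only in whether a token on \(s\) is counted, so
\begin{equation}\label{eq:gap}
1 \leq \clear(G) \leq \cross(G) \leq \clear(G) + 1\,.
\end{equation}
Define \(\clear_1\) and \(\cross_1\) in the same way for one-shot plays; they also satisfy
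\eqref{eq:gap}.
With \(e\) denoting a single arc, \cref{lem:backward} gives
\begin{equation}\label{eq:goal}
\begin{aligned}
\peb(G) &= \clear(e \cdot G)\,, &\qquad \reg(G) &= \cross_1(G)\,,\\
\peb(G - s) &= \clear(G)\,, &\qquad \reg(G - s) &= \clear_1(G)\,.
\end{aligned}
\end{equation}

\section{Pebbling Series-Parallel Digraphs: General Approach}\label{sec:general}
Our goal is to solve the following problem.
\begin{problem}
Given an SPD \(G\) with source \(s\), compute \(\peb\) and \(\reg\) for \(G\) and for \(G - s\).
\end{problem}
Including \(G - s\) lets us handle computations with many inputs.
For instance, an expression tree of any arity becomes an SPD when we join a new source to all its
leaves.

A \emph{skeleton} is a tree \(T\) with root \(r\), together with an SPD \(G_u\) for every node
\(u \neq r\).
The source of \(G_u\) is the parent \(p(u)\) of \(u\), its sink is \(u\), and its other vertices
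belong to \(G_u\) alone.
Let \(N(T)\) be the digraph formed by \(r\) and all the \(G_u\).
Its arcs point away from the root, so tokens move up the tree.
The words \emph{node,} \emph{ancestor,} and \emph{descendant} always refer to \(T\).
A node is its own ancestor, and \(\lca\) denotes the lowest common ancestor.

The \emph{block} of a node \(u \neq r\) is \(B_u = V(G_u) \setminus \{p(u)\}\), and \(B_r = \{r\}\).
The blocks partition the vertices of \(N(T)\).
All predecessors of vertices of \(B_u\) lie in \(B_u \cup \{p(u)\}\), and only \(u\) can have
successors outside \(B_u\).
If \(y\) is a proper ancestor of \(x\), let \(G_{y, x}\) be the series composition of the SPDs on
the tree path from \(y\) to \(x\).

\begin{lemma}\label{lem:skeleton}
Every SPD \(G\) with source \(s\) and sink \(t\) has a skeleton \(T\) with root \(s\) such that
\(N(T) = G - t\) and \(\pred(t)\) is a set of nodes that contains all leaves.
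This skeleton and, recursively, the skeletons of all the \(G_u\) have \(O(n)\) nodes in total and
can be computed in \(O(n)\) time.
\end{lemma}
\begin{proof}
For a single arc, let \(T\) consist of \(s\).
For a parallel composition, identify the roots of the two skeletons.
For \(G = G' \cdot G''\) with middle vertex \(u\), take the skeleton of \(G''\), give its root \(u\)
the new parent \(s\), and set \(G_u = G'\).
The stated properties follow by induction.
Over the whole recursion, each series composition creates one non-root node and starts one further
skeleton.
All skeletons are built in one top-down pass over the decomposition tree.
\end{proof}

Let \(T\) be any skeleton and \(M\) a non-empty set of its nodes.
A \emph{gathering play} is a play in \(N(T)\) that ends in \(\{r\}\) and never opens \(r\).
Let \(g(T, M)\) be the least cost of a gathering play from \(M\), and \(g_1(T, M)\) the least cost
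of a one-shot one.

\begin{lemma}\label{lem:gather}
Let \(T\) be the skeleton of \(G\), and let \(M = \pred(t)\).
Then
\[\cross(G) = g(T, M)\,,\qquad \clear(G) = \max\{1,\, g(T, M \cup \{s\}) - 1\}\,.\]
The same equations hold for \(\cross_1\), \(\clear_1\), and \(g_1\).
\end{lemma}
\begin{proof}
The first opening is that of \(t\), which never receives a token again.
In the crossing game, what follows is a gathering play from \(M\).
In the clearing game, it is a play in \(N(T) - s\) from \(M \setminus \{s\}\) to \(\emptyset\).
Adding a permanent token on \(s\) turns these plays into exactly the gathering plays from
\(M \cup \{s\}\).
\end{proof}

It remains to compute \(g\) and \(g_1\) from a small amount of information about each \(G_u\).

\section{Pebbling With Recomputation}\label{sec:recomp}
We first characterise \(g(T, M)\) by a min--max formula.
We then show that the quantities in the formula can be propagated through the graph in a form of
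constant size.

\subparagraph{Formal definition.}
Fix a skeleton \(T\) and a non-empty set \(M\) of nodes.
At an integer \emph{level} \(\sigma \geq 0\), call a node \(u \neq r\) \emph{heavy} if
\(\cross(G_u) > \sigma\).
Deleting the tree edge between every heavy node and its parent splits \(T\) into \emph{components.}
The highest node of a component is its \emph{top}; it is either heavy or the root.
A component \(Z\) is \emph{occupied} if it meets \(M\), and then its \emph{base} is the node
\(b(Z) = \lca(M \cap Z)\), which lies in \(Z\).
Let \(c(\sigma)\) be the number of occupied components.

Let \(x\) be heavy, let \(Z\) be its component, and let \(Z'\) be the component of \(p(x)\).
We say that \(x\) \emph{escapes} if \(Z\) and \(Z'\) are both occupied and
\[\clear(G_{y, x}) \leq \sigma \qquad\text{for } y = \lca(p(x), b(Z'))\,.\]
Level \(\sigma\) is \emph{blocked} if some occupied component does not contain \(r\) and no node
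escapes.

Projecting onto \(B_x\) gives \(\clear(G_x) \leq \clear(G_{y, x})\).
So if \(x\) escapes, then \(\clear(G_x) \leq \sigma < \cross(G_x)\), and \eqref{eq:gap} yields
\begin{equation}\label{eq:escape}
\cross(G_x) = \sigma + 1 \quad\text{and}\quad \sigma \geq 1\,.
\end{equation}

\subparagraph{Intuition.}
Think of \(\sigma\) as the room available to one token while all others stand still.
Within a component, tokens can move up freely, and they can be merged into one token at the base.
A token at a heavy node \(x\) cannot reach \(p(x)\) on its own.
It may still get out if another token waits higher up: whatever arrives at \(p(x)\) is then sent on
and absorbed there, possibly many times over.
This is where recomputation helps.
Once the tokens of \(Z'\) have been merged, the lowest place where such a token can wait is \(y\).
At a blocked level neither kind of progress is available, and we show that no other kind exists.
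As in the classical lower bounds for trees and pyramids~\cite{cook,paterson}, we look at the first
moment at which some region becomes free of tokens.

\begin{lemma}\label{lem:lower}
If level \(\sigma\) is blocked, then \(g(T, M) \geq \sigma + c(\sigma)\).
\end{lemma}
\begin{proof}
Suppose that \((C_i)\) is a gathering play from \(M\) of cost at most \(\sigma + c(\sigma) - 1\).

For \(m \in M\), let \(P_m\) be the union of the blocks of the nodes on the path from \(m\) to the
top of its component, both ends included.
Let \((D^m_i)\) be the projection onto \(P_m\) from \(\{m\}\) at time~\(0\).
If the top is \(r\), then \(D^m_i\) is never empty, as every vertex of \(P_m\) other than \(r\) has
a predecessor in \(P_m\).
Otherwise, it is empty at the end of the play.
The second case occurs for some \(m\), because \(\sigma\) is blocked.
Let \(\tau\) be the first time at which some \(D^m_\tau\) is empty, and fix such an \(m\).
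Let \(Z\) be its component and \(x \neq r\) the top of \(Z\).
Step \(\tau\) opens a vertex of \(P_m\), so it does not change the projections that belong to other
components.
Hence
\begin{equation}\label{eq:others}
C_i \cap P_{m'} \neq \emptyset \qquad\text{for all \(i \leq \tau\) and \(m' \in M \setminus Z\).}
\end{equation}

Let \(q = p(x)\), and let \(Z'\) be its component.
We define a set \(Q\) of vertices above \(x\).
\begin{itemize}
\item If \(Z'\) is occupied, let \(y = \lca(q, b(Z'))\).
Then \(Q\) is the union of the blocks of the nodes on the path from \(q\) to \(y\), excluding \(y\).
\item Otherwise, \(Q\) is the union of the blocks of the nodes on the path from \(q\) to the top of
\(Z'\), including the top.
\end{itemize}
Every occupied component other than \(Z\) has a node \(m' \in M\) for which \(P_{m'}\) avoids
\(B_x \cup Q\).
This needs an argument only for \(Z'\), and only if \(y \neq q\).
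In that case let \(u\) be the child of \(y\) that is an ancestor of \(q\).
By the choice of \(y\), the base \(b(Z')\) is not a descendant of \(u\), so some
\(m' \in M \cap Z'\) is not a descendant of \(u\).
The path from \(m'\) upwards then contains no descendant of \(u\), whereas \(Q\) consists of blocks
of descendants of \(u\).
So by \eqref{eq:others}, at every time \(i \leq \tau\) at least \(c(\sigma) - 1\) tokens lie outside
\(B_x \cup Q\), and at most \(\sigma\) lie inside.

By \cref{obs:trace}, we have \(x \in D^m_{i_0}\) for some \(i_0 < \tau\).
Let \((E_i)\) be the projection onto \(B_x \cup Q\) from \(\{x\}\) at time \(i_0\).
No vertex of \(Q\) has a predecessor in \(B_x\), so induction gives
\(E_i \cap B_x \subseteq D^m_i\).
Stop \((E_i)\) at the first time when \(B_x\) holds no token.
This happens no later than \(\tau\), so the stopped play has cost at most \(\sigma\).

If \(Q = \emptyset\), then \(Z'\) is occupied, \(y = q\), and the play shows that
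\(\clear(G_{y, x}) \leq \sigma\).
So \(x\) escapes, a contradiction.

Now let \(Q \neq \emptyset\), so \(q \in Q\).
Tokens enter \(Q\) only at \(q\), and the last step of the stopped play puts a token on \(q\).
Let \(i_1\) be the last time at which this play has no token in \(Q\).
Skip all openings in \(Q\) after time \(i_1\).
From then on \(Q\) holds only the token on \(q\), where it held at least one token before the
change.
We thus obtain a play \(\Pi\) from \(\{x\}\) to \(\{q\}\) of cost at most \(\sigma\).

If \(q\) carried no token before time \(i_1\), then \(\Pi\) is a play in \(G_x\) that never opens
\(q\).
This is impossible, as \(x\) is heavy.
So \(q\) carried a token at some earlier time, and \(Q\) was emptied while \(B_x\) still held a
token.
Projecting onto \(Q\), we get a play \(\Pi'\) in \(N(T)[Q]\) from \(\{q\}\) to \(\emptyset\) that
has cost at most \(\sigma - 1\) and never opens \(r\).
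There are two cases.
\begin{itemize}
\item If \(Z'\) is occupied, then \(\Pi\) followed by \(\Pi'\) shows that
\(\clear(G_{y, x}) \leq \sigma\), so \(x\) escapes.
\item Otherwise, \(\Pi'\) opens the top \(z\) of \(Z'\) by \cref{obs:trace}, so \(z \neq r\).
Projecting \(\Pi'\) onto \(B_z\) gives \(\clear(G_z) \leq \sigma - 1\).
By \eqref{eq:gap}, \(z\) is not heavy, although it is a top.
\end{itemize}
Both cases are contradictions.
\end{proof}

We now show that blocked levels are the only obstruction.

\begin{lemma}\label{lem:upper}
Let \(k \geq 1\).
If \(k \geq \sigma + c(\sigma)\) for every blocked level \(\sigma\), then \(g(T, M) \leq k\).
\end{lemma}
\begin{proof}
Call a configuration \emph{good} if there is a gathering play of cost at most \(k\) from it.
By projection, every non-empty subset of a good configuration is good.
We use the following rule.
\begin{quote}
Suppose a play from \(D\) to \(D'\) never opens \(r\) and has cost at most \(k - \lvert A\rvert\).
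If \(A \cup D'\) is good, then so is \(A \cup D\).
\end{quote}
To see this, make the same openings starting from \(A \cup D\).
When the given play is at \(D_i\), our configuration contains \(D_i\) and is contained in
\(A \cup D_i\).
So we use at most \(k\) tokens and end in a non-empty subset of \(A \cup D'\).

Consider a partition of \(M\) into \(j \leq k\) non-empty groups, and set
\(\sigma = k - j + 1 \geq 1\).
Call the partition \emph{admissible} if each group lies within one component of level \(\sigma\).
Its configuration has a token on \(\lca(K)\) for each group \(K\).
We show by induction on \(j\) that this configuration is good.
Note that any one token can be moved to an ancestor in its component: crossing each \(G_u\) on the
way costs at most \(\sigma = k - (j - 1)\), so the rule applies with the other tokens as \(A\).
Note also that components only grow as the level increases.

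Suppose that two groups \(K\) and \(K'\) lie in the same component.
Move both tokens to \(\lca(K \cup K')\).
This gives the configuration of the partition in which \(K\) and \(K'\) are merged.
That partition is admissible, so we are done by induction.

Otherwise, the groups are the sets \(M \cap Z\) for the occupied components \(Z\), and the tokens
are on their bases.
Then \(\sigma + c(\sigma) = \sigma + j = k + 1\), so level \(\sigma\) is not blocked.
If the only occupied component contains \(r\), move the single token to \(r\).
If not, some node \(x\) escapes; let \(Z\), \(Z'\), and \(y\) be as in the definition.
Move the token of \(Z\) to \(x\) and the token of \(Z'\) to \(y\).
An optimal clearing play for \(G_{y, x}\) gives a play from \(\{x, y\}\) to \(\{y\}\) of cost at
most \(\sigma + 1 = k - (j - 2)\), so the rule applies again.
Since \(b(Z)\) is a descendant of \(x\) and \(b(Z')\) is not, we have \(y = \lca(b(Z), b(Z'))\).
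So we have reached the configuration of the partition in which the two groups are merged.
By \eqref{eq:escape}, \(x\) is not heavy at level \(\sigma + 1\), so this partition is admissible.
This completes the induction.

If \(M = \{r\}\), there is nothing to prove.
Otherwise, level \(0\) is blocked by \eqref{eq:gap} and \eqref{eq:escape}, so
\(k \geq c(0) = \lvert M\rvert\).
The partition into singletons is then admissible, and \(M\) is good.
\end{proof}

\Cref{lem:lower,lem:upper} together give the formula.
\begin{theorem}\label{thm:minmax}
For every skeleton \(T\) and non-empty set \(M\) of nodes,
\[g(T, M) = \max\big(\{1\} \cup \{\sigma + c(\sigma) \mid \text{level \(\sigma\) is blocked}\}\big)\,.\]
\end{theorem}

\subparagraph{Feasible regions.}
The formula refers to the clearing costs of the graphs \(G_{y, x}\).
There can be quadratically many of them, and \(\clear(F \cdot G)\) is not determined by the clearing
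and crossing costs of \(F\) and \(G\).
We therefore record how \(G\) behaves after every possible first factor.

For \(\alpha \geq 1\), let \(K_\alpha\) be the parallel composition of \(\alpha\) paths with two
arcs each.
Then \(\clear(K_\alpha) = \cross(K_\alpha) = \alpha\).
Define
\[H_G(0) = \clear(G)\,,\qquad H_G(\alpha) = \clear(K_\alpha \cdot G) \quad\text{for \(\alpha \geq 1\).}\]
The \emph{feasible region} of \(G\) is the set of pairs \((\alpha, \sigma)\) with
\(H_G(\alpha) \leq \sigma\).
It tells us how much room we need for \(G\) if disposing of a token on its source takes room
\(\alpha\).
We first show that nothing else about the first factor matters.

\begin{lemma}\label{lem:series}
The function \(H_G\) is non-decreasing, and \(\clear(F \cdot G) = H_G(\clear(F))\) for all SPDs
\(F\) and \(G\).
Consequently, \(H_{F \cdot G} = H_G \circ H_F\).
\end{lemma}
\begin{proof}
We show that \(\clear(F') \leq \clear(F)\) implies \(\clear(F' \cdot G) \leq \clear(F \cdot G)\).
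Let \(q\) be the source of \(G\), and let \(Q\) consist of the vertices of \(F\) other than its
source.
Take an optimal clearing play for \(F \cdot G\).
We keep all openings outside \(Q\) and replace those inside.

Consider a maximal time interval \(I\) during which \(Q\) holds a token.
Tokens enter \(Q\) only when a successor of \(q\) is opened.
This happens at the start of \(I\); let \(i\) be the last step in \(I\) at which it happens.
The projection onto \(Q\) from \(\{q\}\) at time \(i\) is empty right after \(I\).
So at some time \(i' \geq i\) in \(I\), the set \(Q\) holds at least \(\clear(F)\) tokens.
In the new play, keep one token on \(q\) from the start of \(I\) until time \(i'\).
Then pause and remove it with an optimal clearing play for \(F'\).
No token enters \(F'\) during the rest of \(I\).
Doing this for every \(I\) gives a clearing play for \(F' \cdot G\) of no larger cost.

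Comparing \(F\) with \(K_{\clear(F)}\) in both directions proves the equation.
Comparing \(K_\alpha\) with \(K_{\alpha + 1}\) proves monotonicity for \(\alpha \geq 1\), and
\(H_G(0) \leq H_G(1)\) follows by projection.
The last claim is the equation applied to \(F\) and to \(K_\alpha \cdot F\).
\end{proof}

Next we show that the feasible region is always a staircase with one step, cut off by the diagonal.

\begin{lemma}\label{lem:shape}
Let \(h = \clear(G)\).
There is an integer \(\theta(G)\) with \(0 \leq \theta(G) \leq h\) such that
\[H_G(\alpha) = \begin{cases}
h & \text{if \(\alpha \leq \theta(G)\),}\\
\max\{\alpha, h + 1\} & \text{otherwise.}
\end{cases}\]
The pair \((\clear, \theta)\) of \(F \cdot G\) can be computed in constant time from the pairs of
\(F\) and \(G\).
\end{lemma}
\begin{proof}
Let \(\alpha \geq 1\).
By \cref{obs:trace}, a clearing play for \(K_\alpha \cdot G\) puts a token on the sink of
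\(K_\alpha\), so projection gives \(H_G(\alpha) \geq \alpha\).
Crossing \(G\) and then clearing \(K_\alpha\) gives
\(H_G(\alpha) \leq \max\{\alpha, \cross(G)\} \leq \max\{\alpha, h + 1\}\).
Let \(\theta(G)\) be the largest \(\alpha \geq 0\) with \(H_G(\alpha) = h\).
The stated form follows from these two bounds and monotonicity.

For \(\sigma \geq h\), let \(H_G^{-1}(\sigma)\) be the largest \(\alpha\) with
\(H_G(\alpha) \leq \sigma\).
It equals \(\theta(G)\) if \(\sigma = h\), and \(\sigma\) otherwise.
By \cref{lem:series}, the pair of \(F \cdot G\) consists of \(h' = H_G(\clear(F))\) and
\(H_F^{-1}(H_G^{-1}(h'))\).
\end{proof}

\subparagraph{Complexity.}
The \emph{label} of an SPD \(G\) is the triple \((\cross(G), \clear(G), \theta(G))\).
For example, \(K_\alpha\) has the label \((\alpha, \alpha, \alpha)\).

\begin{lemma}\label{lem:eval}
Given \(T\), \(M\), and the labels of all the \(G_u\), we can compute \(g(T, M)\) in
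\(O(\lvert T\rvert \log (\lvert T\rvert + 1))\) time.
\end{lemma}
\begin{proof}
Let \(\sigma\) be blocked.
Then some node is heavy; let \(\varphi\) be the smallest value \(\cross(G_u)\) above \(\sigma\).
If \(\sigma \leq \varphi - 2\), then level \(\varphi - 2\) has the same components as level
\(\sigma\), and by \eqref{eq:escape} no node escapes there.
So it is blocked as well.
Hence it suffices to examine the \(O(\lvert T\rvert)\) non-negative levels of the form
\(\cross(G_u) - 1\) or \(\cross(G_u) - 2\).

For every node \(x\) and every \(i\), store the \(2^i\)-th ancestor \(y\) of \(x\), if it exists,
with the pair \((\clear, \theta)\) of \(G_{y, x}\).
By \cref{lem:shape}, this table is built within the time bound.
It lets us find an \(\lca\) or any value \(\clear(G_{y, x})\) in logarithmic time.
Now process the levels in increasing order.
Keep the components in a union--find structure, along with the base of each occupied component and
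the count \(c(\sigma)\).
Each union needs at most one \(\lca\) query.
By \eqref{eq:escape}, a node \(x\) has to be tested for escaping only at level
\(\cross(G_x) - 1\), and this takes a constant number of queries.
So we can decide which of the examined levels are blocked, and apply \cref{thm:minmax}.
\end{proof}

\begin{theorem}\label{thm:peb}
Given a series-parallel digraph \(G\) with \(n\) vertices and source \(s\), we can compute the
pebbling numbers of \(G\) and \(G - s\) in \(O(n \log^2 n)\) time.
\end{theorem}
\begin{proof}
We compute labels bottom-up for all SPDs in the recursion of \cref{lem:skeleton}.
Let \(F\) be one of them, with skeleton \(T\).
By \cref{lem:gather}, two calls to \cref{lem:eval} give \(\cross(F)\) and \(\clear(F)\).
The skeleton of \(K_\alpha \cdot F\) is \(T\) with one new root, and we know the label of
\(K_\alpha\).
So one more call evaluates \(H_F(\alpha)\) for any given \(\alpha\), and binary search finds
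\(\theta(F) \leq n\) with \(O(\log n)\) calls.
The skeletons have \(O(n)\) nodes in total, which gives the running time.
Finally, \eqref{eq:goal} and \cref{lem:series} give \(\peb(G) = H_G(1)\) and
\(\peb(G - s) = H_G(0)\).
\end{proof}
The proof of \cref{lem:upper} also describes an optimal strategy recursively.
The time bound is for computing the number of pebbles; we make no claim about the length of that
strategy.

\section{Pebbling Without Recomputation}
We now turn to one-shot plays.
Here a vertex must wait until all its successors have been opened, so tokens can no longer be sent
ahead to be absorbed.
On series-parallel digraphs this makes the problem simpler, as we show in \cref{sec:oneshotalg}.
On slightly more general graphs the same waiting can synchronise distant parts of the graph, which
we exploit in \cref{sec:hard}.

\subsection{Algorithm for Series-Parallel Digraphs}\label{sec:oneshotalg}
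Let \(T\) be a skeleton, and let \(M\) be a set of nodes that contains all leaves.
We show that it is optimal to process each \(G_u\) without interruption, in a greedy order.

A \emph{state} is a set \(R\) of non-root nodes that is closed under taking descendants.
Its nodes are called \emph{retired,} and its configuration is
\[C(R) = (M \cup \{p(u) \mid u \in R\}) \setminus R\,.\]
A node \(u \notin R \cup \{r\}\) is \emph{ready} if all its children are retired; then
\(u \in C(R)\).
Its \emph{price} is \(\clear_1(G_u)\) if \(p(u) \in C(R)\), and \(\cross_1(G_u)\) otherwise.

We \emph{retire} a ready node \(u\) by running the corresponding optimal one-shot play in \(G_u\).
This has cost \(\lvert C(R)\rvert - 1\) plus the price of \(u\), and it leads to the configuration
\(C(R \cup \{u\}) = (C(R) \setminus \{u\}) \cup \{p(u)\}\).
In particular, \(\lvert C(R)\rvert\) never increases.
Retiring all non-root nodes, starting from \(R = \emptyset\), gives a one-shot gathering play from
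\(M\).

The next lemma shows that the cheapest retirement is never too expensive.
It is similar in spirit to the reverse trap bound of Fomin et al.~\cite{fomin}.

\begin{lemma}\label{lem:oneshot}
Let \(R\) be a state with at least one ready node.
If every ready node has price at least \(\pi\), then
\(g_1(T, M) \geq \lvert C(R)\rvert - 1 + \pi\).
\end{lemma}
\begin{proof}
Consider any one-shot gathering play from \(M\).
Every vertex has a directed path to a leaf.
So, as in \cref{lem:backward}, the play opens every vertex other than \(r\) exactly once, after all
its successors.
Let \(\tau\) be the first time by which the whole block of some ready node \(u\) has been opened.

We assign a \emph{territory} to each \(z \in C(R)\).
It contains \(B_z\) if \(z\) is ready, and \(\{z\}\) otherwise.
In addition, it contains the blocks of all descendants of retired children of \(z\).
The territories are pairwise disjoint.

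Let \(z \in C(R) \setminus \{u\}\).
We claim that its territory holds a token at every time up to \(\tau\).
If \(z\) is ready, then some vertex \(v \in B_z\) is still unopened at time \(\tau\).
If \(z\) is not ready, then \(v = z\) is still unopened: either \(z = r\), or \(z\) has a ready
proper descendant, whose whole block must be opened first.
Now \(z\) is in \(M\) or has a retired child, so the territory contains a directed path from \(v\)
to a node of \(M\).
The last unopened vertex on this path carries a token, which proves the claim.

Project the play onto \(V(G_u)\) from \(\{u\}\), just before \(u\) is opened.
Up to time \(\tau\), this is a one-shot play from \(\{u\}\) to \(\{p(u)\}\) that does not open
\(p(u)\).
So at some time up to \(\tau\) there are at least \(\clear_1(G_u)\) tokens in \(B_u\), and at some
time up to \(\tau\) there are at least \(\cross_1(G_u)\) tokens in \(B_u \cup \{p(u)\}\).
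The set \(B_u\) avoids the other \(\lvert C(R)\rvert - 1\) territories.
If \(p(u) \notin C(R)\), then so does \(B_u \cup \{p(u)\}\), since \(p(u)\) is not retired.
In both cases the play costs at least \(\lvert C(R)\rvert - 1\) plus the price of \(u\).
\end{proof}

Always retiring a cheapest ready node is therefore optimal.
To get linear time, we avoid sorting the prices.

\begin{lemma}\label{lem:greedy}
Given \(\clear_1(G_u)\) and \(\cross_1(G_u)\) for all \(u\), we can compute \(g_1(T, M)\) and an
order of retirements of that cost in \(O(\lvert T\rvert)\) time.
\end{lemma}
\begin{proof}
Assume that \(T\) has a non-root node, and let \(h = \max_u \clear_1(G_u)\).
By \cref{obs:trace,obs:proj}, \(g_1(T, M) \geq h\).
Start with the threshold \(\pi = h - \lvert T\rvert\).
While a ready node exists, retire any ready node of price at most \(\pi\), or increase \(\pi\) by
one if there is none.

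A retirement under the initial threshold costs at most \(\lvert T\rvert - 1 + \pi < h\).
Consider a retirement in state \(R\) under a later threshold \(\pi\), and let \(R'\) be the state in
which the threshold was raised to \(\pi\).
All ready nodes of \(R'\) had price at least \(\pi\).
By \cref{lem:oneshot}, the retirement costs at most
\[\lvert C(R)\rvert - 1 + \pi \leq \lvert C(R')\rvert - 1 + \pi \leq g_1(T, M)\,.\]
So the resulting play is optimal.

All prices are at most \(h + 1\), so the threshold takes \(O(\lvert T\rvert)\) values.
Keep each ready node in the bucket given by the maximum of its price and the current threshold.
The price of a node changes at most once, when its parent first receives a token.
Thus all updates take \(O(\lvert T\rvert)\) time in total.
\end{proof}

We apply \cref{lem:gather,lem:greedy} bottom-up to the skeletons of \cref{lem:skeleton}.
For each skeleton we store two orders of retirements, one for crossing and one for clearing.
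Expanding these top-down visits every skeleton once and lists the openings of an optimal one-shot
play.
With \eqref{eq:goal} and \cref{lem:backward}, we obtain the following.

\begin{theorem}\label{thm:reg}
Given a series-parallel digraph \(G\) with \(n\) vertices and source \(s\), we can compute
\(\reg(G)\) and \(\reg(G - s)\), together with optimal evaluation orders, in \(O(n)\) time.
In particular, the vertex separation number of a series-parallel digraph can be computed in linear
time.
\end{theorem}

\subsection{Hardness for Treewidth Two}\label{sec:hard}
The underlying undirected graph of an SPD has treewidth at most two.
We show that this property alone does not make register sufficiency tractable.
Like the weighted hardness result of Jin et al.~\cite{jin}, our construction uses many parallel
paths.
We first build a weighted instance and then simulate the weights without raising the treewidth.

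We reduce from \textsc{3-Partition}, which is strongly NP-complete~\cite{gj}.
We are given integers \(a_1, \dots, a_{3m}\) and \(A\) in unary, with \(A/4 < a_i < A/2\) and
\(\sum_i a_i = mA\).
The question is whether the \(a_i\) can be split into \(m\) groups of sum \(A\) each.

\subparagraph{Weighted level.}
Let \(W = m^2 A\) and \(A_j = A \cdot j(j + 1)/2\).
The DAG \(F\) has the vertices \(z\), \(t\), and \(v_{i, j}\) for \(i \in [3m]\) and
\(0 \leq j \leq m\).
Its arcs are
\begin{itemize}
\item \(v_{i, j - 1} v_{i, j}\) of weight \(j a_i\), for \(i \in [3m]\) and \(j \in [m]\); these form
the \emph{path of item \(i\)};
\item \(v_{i, 0} z\), \(z v_{i, m}\), and \(v_{i, m} t\) of weight \(0\), for \(i \in [3m]\);
\item \(z t\) of weight \(W\).
\end{itemize}
The only sink is \(t\).
If we ignore directions, each item consists of two parallel paths from \(z\) to \(v_{i, m}\),
followed by an edge to \(t\).
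So the underlying graph is series-parallel and has treewidth two.

In a topological order of \(F\), let \(\load(v)\) be the total weight of the arcs whose tail is
before \(v\) and whose head is \(v\) or after \(v\).
Set \(\capa(v_{i, j}) = W + A_j\) for \(j \geq 1\), and \(\capa(v) = 2W\) for all other vertices.
An order is \emph{feasible} if \(\load(v) \leq \capa(v)\) for all \(v\).
The item paths together contribute at most \(\sum_i m a_i = W\) to any load.
So the capacity can only be exceeded at a vertex \(v_{i, j}\) that comes after \(z\).

\begin{lemma}\label{lem:weighted}
The DAG \(F\) has a feasible order if and only if the \textsc{3-Partition} instance has a solution.
\end{lemma}
\begin{proof}
Suppose there is a solution, and let \(j(i) \in [m]\) be the group of item \(i\).
List the vertices \(v_{i, j}\) with \(j < j(i)\), then \(z\), then the rest of each item path in
order of non-increasing \(j(i)\), and finally \(t\).
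When we complete the path of item \(i\), every unfinished item \(i'\) has \(j(i') \leq j(i)\).
So for \(j \geq j(i)\),
\[\load(v_{i, j}) \leq W + A_{j(i)} + (j - j(i))\, a_i \leq W + A_j\,,\]
and the order is feasible.

Conversely, take a feasible order.
Let \(j(i)\) be the least \(j\) for which \(v_{i, j}\) comes after \(z\).
The arcs \(v_{i, 0} z\) and \(z v_{i, m}\) ensure that \(j(i)\) exists and lies in \([m]\).
Let \(X_j\) be the sum of the \(a_i\) with \(j(i) = j\), and let
\(S_J = \sum_{j \leq J} j (X_j - A)\).

We claim that \(S_J \leq 0\) for all \(J \in [m]\).
This is clear if no item has \(j(i) \leq J\).
Otherwise, among those items choose the one whose vertex \(v_{i, j(i)}\) comes first.
The load of this vertex includes the arc \(zt\) and, for each item \(i'\) with \(j(i') \leq J\), the
path arc into \(v_{i', j(i')}\).
Hence \(W + \sum_{j \leq J} j X_j \leq W + A_{j(i)} \leq W + A_J\), which is the claim.
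Summation by parts now gives
\[0 = \sum_{j = 1}^m (X_j - A)
= \frac{S_m}{m} + \sum_{J = 1}^{m - 1} \Big(\frac{1}{J} - \frac{1}{J + 1}\Big) S_J\,.\]
No term on the right is positive, so \(S_J = 0\) for all \(J\).
Thus \(X_j = A\) for all \(j\).
\end{proof}

\subparagraph{Unit level.}
Let \(L = \lvert V(F)\rvert\), let \(\out(v)\) be the total weight of the arcs leaving \(v\), and
let \(k = \max_v (\capa(v) + \out(v))\).
We obtain an unweighted DAG \(G\) from \(F\) by adding sources.
\begin{itemize}
\item For each arc \(uv\) of weight \(w\), add \(Lw\) sources with arcs to both \(u\) and \(v\).
\item For each vertex \(v\) of \(F\), add \(L(k - \capa(v) - \out(v))\) sources with an arc to
\(v\) only.
\end{itemize}
Each new vertex is adjacent to one vertex or to both ends of an edge, so the treewidth remains two.
The only sink is still \(t\), and \(G\) has polynomial size.

\begin{theorem}\label{thm:hard}
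Deciding whether \(\reg(G)\) is at most a given number is NP-complete, even if \(G\) has a single
sink and its underlying undirected graph has treewidth two.
\end{theorem}
\begin{proof}
By \cref{lem:backward}, a topological order is a certificate, so the problem is in NP.
By \cref{lem:weighted}, it remains to show that \(\reg(G) \leq Lk + L - 1\) if and only if \(F\) has
a feasible order.

Take a topological order of \(G\) and the order it induces on \(F\).
Consider the prefix that ends just before a vertex \(v\) of \(F\).
Its live vertices include the sources of the arcs counted in \(\load(v)\), the sources of the arcs
leaving \(v\), and the sources attached to \(v\) only.
Their number is
\begin{equation}\label{eq:live}
L \cdot (k + \load(v) - \capa(v))\,.
\end{equation}
If the induced order is not feasible, this is at least \(Lk + L\) for some \(v\).

Conversely, take a feasible order of \(F\), and before each vertex \(v\) insert the new sources
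whose first successor is \(v\).
Inserting a source only increases the number of live vertices, so the maximum is attained just
before some vertex \(v\) of \(F\).
There, the live new sources are exactly those counted in \eqref{eq:live}, and at most \(L - 1\)
vertices of \(F\) are live.
The total is at most \(Lk + L - 1\).
\end{proof}

This reduction does not carry over to the game with recomputation, where the new sources could be
discarded and pebbled again.
We leave open whether the pebbling number can be computed in polynomial time on all DAGs of bounded
treewidth.

\end{document}
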